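\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hh}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\Sob}{\mathcal S}
\newcommand{\X}{\mathsf X}
\newcommand{\U}{\mathsf U}
\newcommand{\V}{\bar{\mathsf U}}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{A random Minkowski theorem for saddle connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be an ergodic $SL(2,\R)$-invariant probability measure on a stratum of translation surfaces. We show that the probability that a surface has no saddle connection with holonomy in a given measurable set $A\subset\R^2$ is at most a constant divided by the area of $A$. This answers a question of Athreya and Margulis, with the same bound that they proved for lattices. No hypothesis on small eigenvalues is needed. As an application we sharpen the logarithm law for the horocycle flow on strata.
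\end{abstract}

\maketitle

\section{Introduction}

The holonomy vectors of the saddle connections of a translation surface are the higher genus counterpart of the primitive vectors of a planar lattice. Let $\hh$ be a stratum of translation surfaces of area one and genus at least two, and let $V_{sc}(\omega)\subset\R^2$ be the set of these vectors for $\omega\in\hh$. The group $G=SL(2,\R)$ acts on $\hh$, and $V_{sc}(g\omega)=gV_{sc}(\omega)$. Fix an ergodic $G$-invariant probability measure $\mu$ on $\hh$, for example the Masur--Veech measure of a component. Let $m$ denote Lebesgue measure.

By the Siegel--Veech formula \cite{Veech,EMa}, the expected number of holonomy vectors in a set $A$ is a constant multiple of $m(A)$. So a set of small area is rarely hit. For lattices there is a converse, valid for sets of any shape.

\begin{Theorem}\label{old}(\cite{AM}, Theorem 2.2) Let $n\ge2$. A Haar-random unimodular lattice misses a measurable set $A\subset\R^n$ with probability at most $C_n/m(A)$.
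\end{Theorem}

Athreya and Margulis derived their logarithm law for unipotent flows from this theorem. In \cite[\S6.2]{AM} they asked for a version of it for $V_{sc}(\omega)$.

Their proof rests on a variance bound of order $m(A)$. For $n=2$ this reflects the fact that the Eisenstein series of $SL(2,\Z)$ has no poles in $(1/2,1)$. For a lattice in $G$ whose largest such pole is $s$, the variance can be as large as $m(A)^{2s}$. Following work of Burrin and Fairchild \cite{BF}, Kelmer and Yu \cite{KY} proved the matching upper bound for all Borel sets. For closed $G$-orbits in $\hh$, this bounds the probability of missing $A$ by $O(m(A)^{2s-2})$.

Much less is known for other measures. The counting functions of bounded sets are square integrable \cite{ACM}. There are counting theorems with error terms for sectors \cite{NRW}, and Khintchine-type theorems for regions defined by monotone functions \cite{Chaika,Marchese}. The spectrum below $1/4$ is discrete \cite{AG}, but that theorem allows it to be infinite. For Masur--Veech measures in higher genus, we know of no earlier bound that applies to all measurable sets and tends to zero as $m(A)\to\infty$.

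Our main result (Theorem~\ref{main}) is that Theorem~\ref{old} holds without any loss for every $\mu$. Small eigenvalues can increase the variance, but they do not affect the bound for the probability of missing a set.

\subsection{Organization} Section~\ref{results} contains the statements and an outline of the proof. In section~\ref{cyl} we construct Poincar\'e series from cylinders of large area. Section~\ref{spec} contains the estimates from representation theory, and section~\ref{rogers} our substitute for the variance bound. The theorems are proved in section~\ref{proofs}, and section~\ref{questions} lists some open problems.

\section{Statement of results}\label{results}

Let $\hh$ and $\mu$ be as above.

\begin{Theorem}\label{main} There is a constant $C=C(\mu)$ such that for every measurable $A\subset\R^2$ with $m(A)>0$,
$$\mu(\omega\in\hh: V_{sc}(\omega)\cap A=\emptyset)\le\frac{C}{m(A)}.$$
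\end{Theorem}

The exponent cannot be improved in this generality (see subsection~\ref{sharp}). The proof does not give a value for $C$.

\begin{Cor}\label{zeroone} Let $A\subset\R^2$ be measurable. For $\mu$-a.e.\ $\omega$, the set $V_{sc}(\omega)\cap A$ is infinite if $m(A)=\infty$, and finite otherwise.
\end{Cor}

The same proof applies to discrete orbits of lattices, where it replaces the bound $m(A)^{2s-2}$ mentioned above by $m(A)^{-1}$.

\begin{Theorem}\label{fuchsian} Let $\Gamma\subset G$ be a lattice, and let $0\ne v\in\R^2$ have discrete $\Gamma$-orbit. For every measurable $A$ with $m(A)>0$, the set of $g\Gamma\in G/\Gamma$ with $g\Gamma v\cap A=\emptyset$ has Haar measure at most $C(\Gamma,v)/m(A)$.
\end{Theorem}

Let $\lambda(\omega)$ be the reciprocal of the length of the shortest saddle connection, and let $h_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. The next result refines the logarithm law of Athreya and Minsky quoted in \cite[\S6.2]{AM}.

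\begin{Theorem}\label{horo} Put $\lambda_T(\omega)=\max_{0\le t\le T}\lambda(h_t\omega)$. There is $C=C(\mu)$ such that for all $R,T\ge1$,
$$\mu\big(\omega:\lambda_T(\omega)/\sqrt T\notin[1/R,R]\big)\le C/R^2.$$
In particular $\log\lambda_T/\log T\to1/2$ almost everywhere. If $\Psi$ is positive and non-decreasing, then $\{t>0:\lambda(h_t\omega)\ge\Psi(t)\}$ is almost surely unbounded when $\int^\infty\Psi^{-2}=\infty$, and almost surely bounded otherwise.
\end{Theorem}

We outline the proof of Theorem~\ref{main}. Let $E$ be the set of surfaces that miss $A$. Identify $A$ with a set of upper triangular matrices by $p\mapsto pe_2$, and put $\rho(\omega)=\int_A1_E(p\omega)\,dp$. This function is non-negative, has integral $m(A)\mu(E)$, and vanishes when $e_2\in V_{sc}(\omega)$.

We work up to errors of order $(m(A)\mu(E))^{1/2}$. To this accuracy $\rho$ is horocycle invariant, and its normalized second differences along geodesics come only from the eigenvalues $(1-\nu^2)/4<1/4$, each with weight $\nu^2$. A non-negative function with a zero is bounded by its second differences. A Hardy inequality gives a bound in the opposite direction with weight $\nu$. So the eigenvalues near $1/4$ cannot dominate. Positivity excludes the other non-zero eigenvalues, and the zeros of $\rho$ exclude the constants.

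\section{Cylinders and Poincar\'e series}\label{cyl}

Implied constants depend only on $\mu$ and on any subscripts. Put $K=SO(2)$ and
$$a_t=\begin{pmatrix}e^{-t}&0\\0&e^t\end{pmatrix},\qquad \bar h_b=\begin{pmatrix}1&0\\b&1\end{pmatrix},\qquad P=\{h_za_t:z,t\in\R\}.$$
The map $p\mapsto pe_2=(ze^t,e^t)$ identifies $P$ with the upper half of $\R^2$, and the left Haar measure $dp=e^{2t}dz\,dt$ with $m$. For a function $f$ on $P$ we write
$$F(z,t)=e^tf(h_za_t),\qquad \widehat F(\zeta,t)=\int F(z,t)e^{iz\zeta}dz,\qquad \NN(f)=(\|f\|_1\|f\|_\infty)^{1/2}.$$
Thus $\|F\|_{L^2(dz\,dt)}=\|f\|_2\le\NN(f)$.

Let $\pi(g)u=u\circ g^{-1}$, $\pi(f)=\int f(p)\pi(p)\,dp$ and $T_t=e^t\pi(a_t)$. Let $\U,\X,\V$ be the generators of $\pi(h_z),\pi(a_t),\pi(\bar h_b)$. Let $\Sob$ be the Hilbertian Sobolev norm of order two that they define. We normalize the Casimir operator as
\begin{equation}\label{cas}
D=(\X+1)^2+4\U\V=1+\X^2+(\U+\V)^2-(\U-\V)^2.
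\end{equation}
In the coordinates $g=h_za_t\bar h_b$ on $G$ it is
\begin{equation}\label{cas2}
D=(\partial_t+1)^2+4e^{-2t}\partial_z\partial_b.
\end{equation}

\subsection{Fat cylinders} The geometric input is a theorem of Vorobets.

\begin{Theorem}\label{vor}(\cite{Vorobets}) There are $\delta_0>0$ and $R_0\ge1$ such that every $\omega\in\hh$ contains a cylinder of area at least $\delta_0$ and circumference at most $R_0$.
\end{Theorem}

Call a maximal cylinder $C$ \emph{fat} if its area is at least $\delta_0$. Let $\pm v_C$ be the holonomy of a longest saddle connection in its boundary. The circumference of $C$ lies between $|v_C|$ and $L|v_C|$, where $L$ bounds the number of parallel saddle connections on a surface in $\hh$.

Let $\hh'$ be the space of surfaces in $\hh$ with a marked point. It carries the $G$-invariant probability measure $\mu'$ given by $\mu$ and area. For $x\in\hh'$, let $\Lambda(x)$ consist of the vectors $\pm v_C$, where $C$ is fat and contains the marked point in its interior. Then $\Lambda(gx)=g\Lambda(x)$. The following separation property is familiar from \cite{Vorobets,Chaika}.

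\begin{lemma}\label{sep} There is $c_0>0$ such that $|\det(v,w)|\ge c_0$ whenever $v,w\in\Lambda(x)$ and $v\ne\pm w$. An ellipse of area $S$ centered at $0$ contains $O(1+S)$ points of $\Lambda(x)$. It contains $v_C$ for $O(1+S)$ of the fat cylinders of any surface.
\end{lemma}

\pf Distinct maximal cylinders with a common interior point are not parallel, and a core curve of one crosses the other completely. So the determinant of their core holonomies is at least $\delta_0$ in absolute value, and we take $c_0=\delta_0/L^2$. For the second claim we may assume that the ellipse is a disc. Non-parallel vectors of $\Lambda(x)$ in it then make angles $\gg1/S$. Integrating over the marked point gives the third claim.\qed

\subsection{Unfolding} Let $\Sigma=\{y\in\hh':e_2\in\Lambda(y)\}$. Summing over $v\in\Lambda(x)$ and integrating over $x$ defines a $G$-invariant measure on pairs $(x,v)$. We disintegrate it over the homogeneous space $\R^2\setminus\{0\}$ (compare \cite{Veech,BH}). This gives a finite non-zero $\bar h_b$-invariant measure $\mu_\Sigma$ on $\Sigma$ such that
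\begin{equation}\label{palm}
\int\sum_{p\in P:\,pe_2\in\Lambda(x)}\Psi(p,p^{-1}x)\,d\mu'(x)=\int_\Sigma\int_P\Psi(p,y)\,dp\,d\mu_\Sigma(y).
\end{equation}

Next consider triples $(x,v,w)$ with $v,w\in\Lambda(x)$ and $v\neq\pm w$. Each is uniquely of the form $g(y,e_2,ce_1)$, with $g\in G$, $y\in\Sigma$ and $|c|\ge c_0$. The natural measure on triples is $G$-invariant. We may therefore write it as $|c|\,dg\,d\mu_2(y,c)$, where $dg=dp\,db$ for $g=p\bar h_b$. Exchanging $v$ and $w$ induces a map $(y,c)\mapsto(y',-c)$ that preserves $\mu_2$.

Suppose $v=h_za_te_2$ and $w=h_{z'}a_{t'}e_2$. Put
\begin{equation}\label{bb}
b=e^{t'-t}/c,\qquad b'=-e^{t-t'}/c.
\end{equation}
Then $g=h_za_t\bar h_b$, and
\begin{equation}\label{pair}
z'=z+ce^{-t-t'},\quad x=h_za_t\bar h_by=h_{z'}a_{t'}\bar h_{b'}y',\quad |c|\,dg=e^{t+t'}dz\,dt\,dt'.
\end{equation}

\subsection{Poincar\'e series} Put $m_0=c_0^2/(4e^4)$. Fix a function $k\ge0$ on $\R$, with $k\ge1$ on $[-1,1]$, whose Fourier transform lies in $C_c^\infty(-m_0,m_0)$. To a real function $\psi_0\in L^2(\mu_\Sigma)$ we associate
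$$\psi(y)=\int k(b)\psi_0(\bar h_by)\,db,\qquad \psi^*(y)=\Big(\int\frac{\psi_0(\bar h_by)^2}{1+b^2}\,db\Big)^{1/2}.$$
Let $\psi'$ be the derivative of $\psi$ along $\bar h_b$. By Paley--Wiener and Cauchy--Schwarz, $b\mapsto\psi(\bar h_by)$ extends to an entire function, and
\begin{equation}\label{entire}
|\psi(\bar h_by)|+|\psi'(\bar h_by)|\ll\psi^*(y)(1+|b|)e^{m_0|\operatorname{Im}b|}.
\end{equation}

For $T\ge c_0$ and any $b_0$, the region $\{(c,bc):|c|\le T,\ |b-b_0|\le1\}$ contains $O(T^2)$ points of any $\Lambda(y)$. Comparing (\ref{palm}) with the measure on triples gives
$$\int_{|c|\le T}\int_{b_0-1}^{b_0+1}\psi_0(\bar h_by)^2\,db\;|c|\,d\mu_2\ll T^2\|\psi_0\|^2.$$
Sum over $b_0\in\Z$ with weights $(1+b_0^2)^{-1}$, and over dyadic ranges of $c$. By Cauchy--Schwarz and the symmetry of $\mu_2$ we get
\begin{equation}\label{linear}
\int_{|c|\le T}\psi^*(y)\psi^*(y')\,d\mu_2\ll T\|\psi_0\|^2.
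\end{equation}

Define the Poincar\'e series
$$\Theta(f,\psi)(x)=\sum_{p\in P:\,pe_2\in\Lambda(x)}f(p)\psi(p^{-1}x).$$
Let $\bar\Theta(f,\psi)$ be its average over the marked point, that is, its orthogonal projection to $L^2(\mu)$. Both commute with left translation of $f$ by $P$. If $F$ is supported in $\R\times J$ with $J$ bounded, then Lemma~\ref{sep}, Cauchy--Schwarz and (\ref{palm}) give
\begin{equation}\label{crude}
\|\Theta(f,\psi)\|\ll_J\|(1+|z|)F\|_2\|\psi\|.
\end{equation}
Along a $G$-orbit, each term of the series has the form $p\bar h_b\mapsto f(p)\psi(\bar h_by)$. So for $f\in C_c^\infty(P)$ the derivatives of $\Theta(f,\psi)$ are sums of series of the same kind. Hence it is a smooth vector, and $\Sob(\Theta(f,\psi))\ll_f\|\psi_0\|$.

\section{Spectral estimates}\label{spec}

In this section $f$ is a real, bounded, compactly supported function on $P$. We use the Casimir operator to obtain a differential equation along the diagonal subgroup, as in \cite{Ratner,FF}.

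\subsection{Small eigenvalues} On $K$-invariant functions in $L^2(\mu)$ we have $D=1-4\Delta$, where $\Delta\ge0$ is the foliated Laplacian. The measure $\mu$ is affine by Eskin and Mirzakhani \cite{EMi}, so the theorem of Avila and Gou\"ezel applies to it.

\begin{Theorem}\label{ag}(\cite{AG}) For every $\epsilon>0$, the spectrum of $\Delta$ in $[0,1/4-\epsilon]$ consists of finitely many eigenvalues of finite multiplicity.
\end{Theorem}

Let $\E\subset L^2(\mu)$ be the closed span of the $K$-invariant eigenfunctions of $D$ with eigenvalues $\nu^2$, $0<\nu\le1$. Then $D$ is compact on $\E$, and $\nu=1$ occurs only for the constants. Fix a real orthonormal eigenbasis of $\E$. By Bargmann's classification \cite{Lang}, the spectral subspace $\{D>0\}$ of $L^2(\mu)$ is an orthogonal sum of irreducible representations. These are the constants, the complementary series generated by the other basis vectors, and discrete series with $D=\nu^2$, $\nu=1,2,\dots$.

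\subsection{The Kirillov model} Let $L^\pm\subset L^2(\mu')$ be the spectral subspaces on which $-i\U$ is positive and negative. They are exchanged by complex conjugation, so all that we say about $L^+$ has a counterpart for $L^-$. By Mautner's lemma, a function in $L^2(\mu)$ is the sum of its mean and its components in $L^\pm$.

By the Stone--von Neumann theorem, $L^+\cong L^2(\R,e^{-2s}ds;\M)$ for a Hilbert space $\M$. If $u^\#$ denotes the function representing the $L^+$-component of $u$, the action of $P$ is
\begin{equation}\label{kir}
(\pi(h_z)u)^\#(s)=\exp(ize^{-2s})u^\#(s),\qquad (T_tu)^\#(s)=u^\#(s+t).
\end{equation}
Operators that commute with $P$, such as $D$ and the projection to $L^2(\mu)$, act through operators on $\M$. If $u$ is a smooth vector then $u^\#$ is smooth.

Put $\varphi_s(t)=\widehat F(e^{-2s},t-s)$. If $Y$ is a linear map from compactly supported $L^2$ functions to $\M$, set
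$$[Y]^2=\int\|Y(\varphi_s)\|^2e^{-2s}ds.$$
We regard an $\M$-valued function $Y$ as the map $\varphi\mapsto\int\varphi Y\,dt$. By (\ref{kir}), $(\pi(f)u)^\#(s)=\int\varphi_su^\#dt$. So $[u^\#]$ is the norm of the $L^+$-component of $\pi(f)u$.

Fix a smooth function $\chi$ equal to $0$ for $t\le0$ and to $1$ for $t\ge1$.

\begin{lemma}\label{four} Let $\Xi$ be a self-adjoint operator on $\M$, $\alpha\in\M$ and $t_0\in\R$. Then $[Y]\ll\NN(f)$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\|Y(\varphi)\|\le\|\varphi\|_2$ for all $\varphi$. This holds if $\int\|Y\|^2dt\le1$.
\item[(b)] $Y(t)=\chi(t-t_0)e^{it\Xi}\alpha$ and $\|\alpha\|\le1$.
\item[(c)] $Y$ vanishes for $t<t_0$ and has total variation at most $1$.
\item[(d)] $Y(t)=\chi(t)e^{\pm it\Xi}\alpha$, the spectral measure $\sigma$ of $\alpha$ is carried by $(8,\infty)$, and $\sigma(I)\le1/n$ for each interval $I\subset(2^n,2^{n+1}]$ of length $1/n$.
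\end{enumerate}
\end{lemma}

\pf With $\zeta=e^{-2s}$ we have $e^{-2s}ds=|d\zeta|/2$, so (a) follows from Plancherel's theorem. In (c), $Y$ is a superposition of steps $1_{t>t_1}$, and each step differs from $\chi(t-t_1)$ by a function of bounded $L^2$ norm. So (c) follows from (a) and (b).

For (b) and (d) assume $\|f\|_\infty=1$. The function $\zeta\mapsto\chi(t-t_0-\frac12\log|\zeta|)$ is a dilate of a fixed element of $C_c^\infty(\R)$. Multiplying $\widehat F(\zeta,t)$ by it therefore convolves $F(\cdot,t)$ with a kernel of bounded $L^1$ norm. The resulting function $F_1$ satisfies $|F_1|\ll e^t$ and $\iint|F_1|e^t\,dz\,dt\ll\|f\|_1$. By the spectral theorem and Plancherel's theorem,
$$[Y]^2\ll\iint\Big|\int F_1(z,t)e^{\pm i\xi t}dt\Big|^2d\sigma(\xi)\,dz,$$
where $\sigma$ is the spectral measure of $\alpha$. It thus suffices to prove
$$\int|\widehat H|^2d\sigma\ll\int|H|e^tdt\qquad\text{whenever }|H(t)|\le e^t.$$
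Both sides scale in the same way when $H$ is replaced by $e^{-r}H(\cdot+r)$, so we assume that the right side is $1$. Then $\|H\|_2\le1$ and $\int e^{|t|/2}|H|\,dt\le3$. In particular $|\widehat H|\le3$, which proves (b).

For (d), let $H_n=H1_{[-2n,2n]}$, so that $|\widehat H-\widehat H_n|\le3e^{-n}$. We have $\widehat H_n=\widehat H_n*\theta_n$, where $\theta_n(\xi)=n\theta(n\xi)$ for a fixed Schwartz function $\theta$. Hence $|\widehat H_n|^2\ll|\widehat H_n|^2*|\theta_n|$. Put $B_n=(2^n,2^{n+1}]$ and $B_n'=[2^{n-1},2^{n+2}]$. The integral $\int_{B_n}|\theta_n(\xi-\xi')|\,d\sigma(\xi)$ is $O(1)$ for all $\xi'$, and $O(2^{-n})$ for $\xi'\notin B_n'$. Therefore
$$\int_{B_n}|\widehat H|^2d\sigma\ll\int_{B_n'}|\widehat H|^2d\xi+2^{-n}.$$
Summing over $n$ proves (d).\qed

\subsection{Smooth vectors}

\begin{Prop}\label{smooth} There is a linear map $u\mapsto u^\circ$ from the smooth vectors of $L^2(\mu)$ to $\E$ such that
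\begin{equation}\label{circ}
\|u^\circ\|\ll\Sob(u),\qquad\big\|\pi(f)|D|^{1/2}(u-u^\circ)\big\|\ll\NN(f)\Sob(u)
\end{equation}
for all $f$. It preserves means, commutes with bounded functions of $D$, and satisfies $(T_tu)^\circ=e^{t\sqrt D}u^\circ$. On $K$-invariant vectors it is the orthogonal projection.
\end{Prop}

\pf We treat the subspace $\{D\le0\}$ and each irreducible summand of $\{D>0\}$ separately, with uniform constants, and then add the squares of the estimates. On the constants put $u^\circ=u$.

Assume $\Sob(u)=1$. Let $Y=u^\#$ and $Z_\pm=Y'\pm\sqrt D\,Y$, so that $2\sqrt D\,Y=Z_+-Z_-$. By (\ref{cas}) and (\ref{kir}),
$$Z_\pm'=\pm\sqrt D\,Z_\pm+S,\qquad S(t)=-4ie^{-2t}(\V u)^\#(t).$$
We have $\int_t^\infty\|S\|\ll e^{-t}$ and $\int\|Z_\pm\|^2e^{-2t}dt\ll1$. So Lemma~\ref{four}(a) applies to the restrictions of $Z_\pm$ to $t\le1$, and there is $t_0\in[0,1]$ with $\|Z_\pm(t_0)\|\ll1$.

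On $\{D\le0\}$ write $\sqrt D=i\Xi$. For $t\ge0$ we get $Z_\pm(t)=e^{\pm it\Xi}\alpha_\pm+O(e^{-t})$, with $\|\alpha_\pm\|\ll1$. Parts (a) and (b) of the lemma give (\ref{circ}) with $u^\circ=0$.

Now let $\sqrt D=\nu>0$. The formula
$$Z_-(t)=e^{-\nu(t-t_0)}Z_-(t_0)+\int_{t_0}^te^{-\nu(t-r)}S(r)\,dr$$
shows that $1_{t>t_0}Z_-$ has total variation $O(1)$. Also $Z_+(t)=e^{\nu t}\alpha(u)+O(e^{-t})$, where
$$\alpha(u)=2\nu\lim_{t\to\infty}e^{-\nu t}u^\#(t),\qquad\|\alpha(u)\|\ll\Sob(u).$$
If $\alpha(u)=0$, parts (a) and (c) of the lemma give $[\nu u^\#]\ll\NN(f)$. This is automatic for $\nu\ge1$, because $Z_+\in L^2(e^{-2t}dt)$. So we put $u^\circ=0$ on the discrete series.

Finally let $\nu<1$, and let $u_0$ be the real $K$-invariant unit vector generating the summand. Since $\V u_0=\U u_0$, the function $u_0^\#$ solves $Y''=(\nu^2+4e^{-4t})Y$. Hence $u_0^\#(t)=K_{\nu/2}(e^{-2t})\alpha_0$, where $K_{\nu/2}$ is the Bessel function and $\|\alpha_0\|^{-2}=\int_0^\infty K_{\nu/2}(x)^2dx$. By Theorem~\ref{ag}, $\nu$ is bounded away from $1$, so $\|\alpha_0\|\gg1$. The asymptotics of $K_{\nu/2}$ at $0$ give
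$$\|\alpha(u_0)\|=2^{1+\nu/2}\Gamma(1+\nu/2)\|\alpha_0\|\gg1.$$

By (\ref{kir}), $\alpha(\pi(h_z)T_tu)=e^{\nu t}\alpha(u)$. Since $G=PK$, the vectors $\pi(h_z)T_tu_0$ span a dense subspace of the smooth vectors of the summand. Thus $\alpha(u)=l(u)\alpha(u_0)$ for a functional $l$ with $|l(u)|\ll\Sob(u)$. This functional is determined by $l(\pi(h_z)T_tu_0)=e^{\nu t}$, so the same $l$ arises for $L^-$. Put $u^\circ=l(u)u_0$. Then $\alpha(u-u^\circ)=0$ for both $L^+$ and $L^-$. As $\Sob(u_0)\ll1$, this proves (\ref{circ}). The other properties follow from the construction.\qed

\begin{Cor}\label{diff} Let $\delta_t=T_t+T_{-t}-2$. For smooth $u\in L^2(\mu)$, locally uniformly in $z$ and $t$,
\begin{align}
\|\pi(f)(\pi(h_z)u-u)\|&\ll_z\NN(f)\Sob(u),\label{ninv}\\
\big\|\pi(f)\big(\delta_tu-(2\cosh(t\sqrt D)-2)u^\circ\big)\big\|&\ll_t\NN(f)\Sob(u).\label{second}
\end{align}
\end{Cor}

\pf We have $\int\|(\U u)^\#\|^2ds\le\|u\|\|\U u\|$. So Lemma~\ref{four}(a) gives
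\begin{equation}\label{cob}
\|\pi(f)\U u\|\ll\NN(f)(\|u\|+\|\U u\|),
\end{equation}
which implies (\ref{ninv}). On $\{D>1\}$ we have $u^\circ=0$, and (\ref{second}) is (\ref{circ}) applied to $D^{-1/2}\delta_tu$. On $\{D\le1\}$, (\ref{cas}) and variation of constants give, for $t\ge0$,
$$\delta_tu=(2\cosh(t\sqrt D)-2)u-4\U\int_{-t}^t\frac{\sinh((t-|r|)\sqrt D)}{\sqrt D}\,\V T_ru\,dr.$$
Apply (\ref{cob}) to the last term. The operator $2\cosh(t\sqrt D)-2$ is $|D|^{1/2}$ times a bounded function of $D$, so (\ref{circ}) applies to the first term.\qed

\section{A substitute for the variance bound}\label{rogers}

The next result reduces Poincar\'e series of arbitrary bounded functions to a single smooth vector, with an error of square root size.

\begin{Prop}\label{key} For each real $\psi_0\in L^2(\mu_\Sigma)$ there is a real smooth vector $u_\psi\in L^2(\mu)$ with $\Sob(u_\psi)\ll\|\psi_0\|$, such that
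$$\|\bar\Theta(f,\psi)-\pi(f)u_\psi\|\ll\NN(f)\|\psi_0\|$$
for every real, bounded, compactly supported $f$ on $P$.
\end{Prop}

Throughout the section we assume $\|\psi_0\|=1$.

\subsection{The second moment} The map $F\mapsto\Theta(f,\psi)^\#(0)$ is an $\M$-valued distribution. Translating $F$ by $z_0$ multiplies it by $e^{iz_0}$. It is therefore of the form $\Phi_\psi(\widehat F(1,\cdot))$ for a distribution $\Phi_\psi$ on $\R$. Applying $T_s$ gives
\begin{equation}\label{thetaphi}
\Theta(f,\psi)^\#(s)=\Phi_\psi(\varphi_s).
\end{equation}
By (\ref{crude}) this extends to Schwartz functions $F$ with bounded support in $t$. From (\ref{cas2}) we get, for $\varphi\in C_c^\infty(\R)$,
\begin{equation}\label{ode}
\Phi_\psi(\varphi'')=D\Phi_\psi(\varphi)+4i\Phi_{\psi'}(e^{-2t}\varphi).
\end{equation}

\begin{lemma}\label{apriori} $\|\Phi_\psi(\varphi)\|+\|\Phi_{\psi'}(\varphi)\|\ll\|(1+e^{3t/2})\varphi\|_2$.
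\end{lemma}

\pf We treat $\psi$; the proof for $\psi'$ is identical. Let $J_0=(-\infty,1]$, and $J_j=[j-1,j+1]$ for $j\ge1$. By a partition of unity, it suffices to prove $\|\Phi_\psi(\varphi)\|\ll e^j\|\varphi\|_2$ for smooth $\varphi$ with compact support in $J_j$.

We first unfold, as for the geometric side of Kuznetsov's formula \cite{Iwaniec}. For any $\varphi\in C_c^\infty(\R)$, define $F$ by $\widehat F(\zeta,t)=\gamma(\zeta)\varphi(t-\frac12\log\zeta)$, where $0\ne\gamma\in C_c^\infty(0,\infty)$. Then $\Theta(f,\psi)\in L^+$, and $\Theta(f,\psi)^\#(s)=\gamma(e^{-2s})\Phi_\psi(\varphi)$. Expand $\|\Theta(f,\psi)\|^2$, using (\ref{palm}) for the diagonal terms and (\ref{pair}) for the others. Apply Plancherel's theorem in $z$, and translate $t$ and $t'$ by $\frac12\log\zeta$. The factor $\int|\gamma|^2$ cancels, and up to an absolute constant factor we obtain
\begin{equation}\label{kuz}
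\|\Phi_\psi(\varphi)\|^2=\|\psi\|^2\|\varphi\|_2^2+\int I(\varphi;y,c)\,d\mu_2(y,c).
\end{equation}
Here, with $b,b'$ as in (\ref{bb}),
\begin{gather*}
I(\varphi;y,c)=\iint\varphi(t)\overline{\varphi(t')}\,\mathcal K(t,t')\,dt\,dt',\\
\mathcal K(t,t')=\exp(ice^{-t-t'})\,\psi(\bar h_by)\,\psi(\bar h_{b'}y').
\end{gather*}

Now let $\varphi$ be supported in $J_j$. Write $\varphi=\varphi_++\varphi_-$, where $\varphi_\pm$ are its projections to the Hardy spaces of the upper and lower half-planes. Their $L^2$ norms on horizontal lines are at most $\|\varphi\|_2$. Choose $\eta\in C_c^\infty(\R)$ equal to $1$ on the support of $\varphi$, supported within distance $1$ of $J_j$, and with $C^6$ norm $O(1)$. Since $\varphi=\eta\varphi_++\eta\varphi_-$, it suffices to estimate (\ref{kuz}) for $\eta\varphi_\pm$.

One of the factors $\varphi_\pm(t)$, $\overline{\varphi_\pm(t')}$ extends holomorphically upwards and the other downwards. So we can give one of the two variables, say $t$, the imaginary part $-\theta\operatorname{sgn}c$, with $0\le\theta\le1$. Let $q=|ce^{-t-t'}|$. The exponential in $\mathcal K$ then has modulus $e^{-q\sin\theta}$. If $j=0$ then $|b|,|b'|\le e^4q/c_0^2=q/(4m_0)$. If $j\ge1$ then $b$ and $b'$ are bounded. In both cases (\ref{entire}) gives
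$$|\mathcal K|\ll\psi^*(y)\psi^*(y')(1+q)^2e^{-q\theta/4}\ll\psi^*(y)\psi^*(y')\,\theta^{-5}(1+q)^{-3}.$$

Extend $\eta$ to complex arguments by $\tilde\eta(t+i\theta)=\sum_{n\le5}\eta^{(n)}(t)(i\theta)^n/n!$. Then $\bar\partial\tilde\eta=O(|\theta|^5)$. Green's formula writes the $t$-integral as an integral over the line $\theta=1$, plus an integral over the strip containing the factor $\bar\partial\tilde\eta$. By Cauchy--Schwarz,
\begin{align*}
|I(\eta\varphi_\pm;y,c)|&\ll\psi^*(y)\psi^*(y')\|\varphi\|_2^2\Big(\iint_{(\operatorname{supp}\eta)^2}(1+q)^{-6}dt\,dt'\Big)^{1/2}\\
&\ll\psi^*(y)\psi^*(y')\|\varphi\|_2^2\,(1+|c|e^{-2j})^{-3}.
\end{align*}
By (\ref{linear}), the integral of this against $\mu_2$ is $O(e^{2j}\|\varphi\|_2^2)$.\qed\medskip

It follows that $\Phi_\psi$ extends to compactly supported $L^2$ functions, and that (\ref{thetaphi}) holds for all bounded compactly supported $f$.

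\subsection{Proof of Proposition~\ref{key}} From now on we compose $\Phi_\psi$ and $\Phi_{\psi'}$ with the projection to $L^2(\mu)$, and write $Y=\Phi_\psi$. For $\varphi\in C_c^\infty(\R)$, (\ref{ode}) and Lemma~\ref{apriori} show that $Z(r)=Y(\varphi(\cdot-r))$ satisfies
\begin{equation}\label{ode2}
Z''=DZ+S_\varphi,\qquad\|S_\varphi(r)\|\ll e^{-r/2}\|(1+e^{-2t})\varphi\|_2\quad(r\ge-1),
\end{equation}
where $S_\varphi(r)=4i\Phi_{\psi'}(e^{-2t}\varphi(t-r))$.

Fix an even function $0\le\phi\in C_c^\infty(-\frac18,\frac18)$ of integral $1$. Put $f_0(h_za_t)=e^{-t}\phi(z)\phi(t)$ and $c(D)=\int\phi(r)\cosh(r\sqrt D)\,dr$. Then $c(D)\ge1/2$ on $\{D\ge-64\}$. Define
$$u_\psi=c(D)^{-1}1_{D\ge-64}\,\bar\Theta(f_0,\psi).$$
This vector is real and smooth, and $\Sob(u_\psi)\ll1$. Since $\int f_0\,dp=c(1)$, its mean is $\int\psi\,d\mu_\Sigma$ by (\ref{palm}). So $\bar\Theta(f,\psi)-\pi(f)u_\psi$ is real and has mean zero. It remains to show that $[Y-u_\psi^\#]\ll\NN(f)$, and we do this on two spectral subspaces.

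\medskip\noindent\emph{The subspace $\{D\ge-64\}$.} We check condition (a) of Lemma~\ref{four}. For $\varphi$ supported in $(-\infty,1]$ it holds for $Y$ and $u_\psi^\#$ separately. So let $\varphi$ be smooth and supported in $[0,\infty)$. By (\ref{thetaphi}),
$$\int\varphi\,u_\psi^\#\,dt=c(D)^{-1}Y(\tilde\varphi*\phi),\qquad\tilde\varphi(t)=\widehat\phi(e^{-2t})\varphi(t).$$
Since $\widehat\phi(e^{-2t})=1+O(e^{-2t})$, Lemma~\ref{apriori} lets us replace $\tilde\varphi$ by $\varphi$ with an error $O(\|\varphi\|_2)$. Next, $Y(\varphi*\phi)=\int\phi(r)Z(r)\,dr$. Solving (\ref{ode2}) and using that $\phi$ is even, we find
$$Y(\varphi*\phi)=c(D)Y(\varphi)+\int\phi(r)\int_0^r\frac{\sinh((r-r')\sqrt D)}{\sqrt D}S_\varphi(r')\,dr'\,dr.$$
For $r'$ between $0$ and $r$, the quotient is at most $\cosh(r\sqrt D)$ in absolute value. Integrating first in $r$, we see that $c(D)^{-1}$ times the last term is $O(\|\varphi\|_2)$. This computation is valid on each bounded spectral interval, with a uniform constant. Condition (a) follows.

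\medskip\noindent\emph{The subspace $\{D<-64\}$.} Here $u_\psi=0$. The distribution $(1-\chi)Y$ satisfies condition (a) up to a constant, by Lemma~\ref{apriori}. It remains to bound $[\chi Y]$.

Let $\Xi=\sqrt{-D}$, and project to the block $2^n<\Xi\le2^{n+1}$, where $n\ge3$. Put
$$R_n(\varphi)=\int_0^\infty\Xi^{-1}\sin(r\Xi)S_\varphi(r)\,dr.$$
By (\ref{ode2}), $\|R_n(\varphi)\|\ll2^{-n}\|(1+e^{-2t})\varphi\|_2$. In particular $[\chi R_n]\ll2^{-n}\NN(f)$. Two integrations by parts give $R_n(\varphi'')=DR_n(\varphi)+S_\varphi(0)$. Hence $Y-R_n$ solves the homogeneous equation, and on this block
$$Y-R_n=e^{it\Xi}\alpha_++e^{-it\Xi}\alpha_-$$
for some vectors $\alpha_\pm$.

Let $I\subset(2^n,2^{n+1}]$ be an interval of length $1/n$, and let $\xi_0\in I$. Test the last identity against $\varphi=e^{\mp i\xi_0t}1_{[-n/4,0]}$. Since $e^{n/2}\le2^n$, the left side is $O(\sqrt n)$. For $\xi\in I$, the integral of $e^{i(\xi-\xi_0)t}$ over $[-n/4,0]$ has modulus at least $n/8$. That of $e^{i(\xi+\xi_0)t}$ has modulus at most $2^{-n}\le n/16$. Therefore
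$$\frac n8\|1_I(\Xi)\alpha_\pm\|\le O(\sqrt n)+\frac n{16}\|1_I(\Xi)\alpha_\mp\|.$$
Adding the two inequalities gives $\|1_I(\Xi)\alpha_\pm\|^2\ll1/n$. Lemma~\ref{four}(d) now gives $[\chi Y]\ll\NN(f)$ on any finite sum of blocks, with a uniform constant. Monotone convergence completes the proof.\qed

\section{Saddle connection results}\label{proofs}

We now prove Theorem~\ref{main}. Since $-I$ preserves $\mu$, we may replace $A$ by $-A$. Passing to a subset, at the cost of a constant factor, we may assume that $A$ is a compact subset of the upper half-plane $P$. Let $E$ be the set of $\omega$ for which no fat cylinder has $\pm v_C\in A$. We will show that
$$B:=(m(A)\mu(E))^{1/2}$$
is bounded. Put
$$f=1_A,\qquad\rho=\pi(f)^*1_E,$$
and let $\rho_\E$ be the orthogonal projection of $\rho$ to $\E$. Then $\rho\ge0$ and $\int\rho\,d\mu=B^2$. Note that $\langle u,\rho\rangle=O(B)$ whenever $\|\pi(f)u\|\ll\NN(f)$.

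\subsection{Upper bound}

\begin{lemma}\label{upper} Let $0\le\beta\in C_c^\infty(P)$ and $\psi_0\ge0$. Then
$$\langle\bar\Theta(\beta,\psi),\rho\rangle\le\|\psi_0\|\Big(C\|D\rho_\E\|\int\beta(h_za_t)(1-e^{-t})^2dp+C_\beta B\Big),$$
where $C$ depends only on $\mu$, and $C_\beta$ only on $\mu$ and $\beta$.
\end{lemma}

\pf Assume $\|\psi_0\|=1$, and let $u=u_\psi$. We have $\pi(f)T_t=\pi(f_t)$, where $f_t(p)=e^{-t}f(pa_{-t})\ge0$ and $\NN(f_t)=\NN(f)$. By Proposition~\ref{key},
$$\langle T_tu,\rho\rangle=\langle\bar\Theta(f_t,\psi),1_E\rangle+O(B).$$
The main term is non-negative for all $t$. It vanishes for $t=0$, by the definition of $E$. Hence $\langle T_tu,\rho\rangle\le\langle\delta_tu,\rho\rangle+O(B)$.

For $0<\nu\le1$ we have $0\le2\cosh\nu t-2\le\nu^2(2\cosh t-2)$. So (\ref{second}) gives
$$\langle\delta_tu,\rho\rangle\le(2\cosh t-2)\|u^\circ\|\|D\rho_\E\|+O_t(B).$$
Together with (\ref{ninv}), this yields
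$$\langle\pi(h_za_t)u,\rho\rangle\le C(1-e^{-t})^2\|D\rho_\E\|+O_{z,t}(B).$$
Finally, $\pi(f)\bar\Theta(\beta,\psi)=\bar\Theta(f*\beta,\psi)$ and $\NN(f*\beta)\ll_\beta\NN(f)$. Proposition~\ref{key} therefore gives $\langle\bar\Theta(\beta,\psi),\rho\rangle=\langle\pi(\beta)u,\rho\rangle+O_\beta(B)$. Integrating the previous inequality against $\beta$ finishes the proof.\qed

\subsection{Lower bound} Let $\ell(\omega)$ be the minimum of $|v_C|$ over the fat cylinders of $\omega$, and let $\hh_\epsilon=\{\ell\ge\epsilon\}$. We prove a Hardy inequality by the classical method of positive supersolutions.

\begin{lemma}\label{hardy} There are $\epsilon,C>0$ such that $\langle Du,u\rangle\le C\int_{\hh_\epsilon}u^2d\mu$ for all real smooth $K$-invariant $u\in L^2(\mu)$.
\end{lemma}

\pf Choose a smooth $\theta\ge0$ on $(0,\infty)$ that equals $r^{-1}-r^{-1/2}$ for $r\le1/4$, is positive on $(0,R_0]$, and vanishes for $r\ge2R_0$. Let $W(\omega)=\sum_C\theta(|v_C|)$, summed over fat cylinders. By Lemma~\ref{sep} the sum has boundedly many non-zero terms, and by Theorem~\ref{vor} we have $W\gg1$. So $\log W$ has bounded first and second derivatives along $G$.

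By (\ref{cas2}), $D$ acts on each term as $(r\partial_r+1)^2$. For $r\le1/4$ this sends $\theta$ to $-\frac14r^{-1/2}$. Thus $DW$ is bounded above, and is negative when $\ell$ is small. That is, $DW/W\le C1_{\hh_\epsilon}$ for some $\epsilon$ and $C$.

For $\mathsf Y=\X$ and $\mathsf Y=\U+\V$, integration by parts gives
$$0\le\int\Big(\mathsf Yu-u\frac{\mathsf YW}W\Big)^2d\mu=\|\mathsf Yu\|^2+\int u^2\,\frac{\mathsf Y^2W}W\,d\mu.$$
Add these two inequalities. Since $u$ and $W$ are $K$-invariant, (\ref{cas}) turns the sum into $\langle Du,u\rangle\le\int u^2(DW/W)\,d\mu$.\qed

\begin{lemma}\label{reverse} $\|D^{1/2}\rho_\E\|\ll\|D\rho_\E\|+B$.
\end{lemma}

\pf Fix a non-zero bi-$K$-invariant function $0\le\kappa\in C_c^\infty(G)$. The operator $\Pi=\int_G\kappa(g)\pi(g)\,dg$ is self-adjoint and commutes with $D$. Put $u=\Pi\rho$. The spherical functions with $0\le\nu\le1$ are positive, so $\Pi$ acts on $\E$ with eigenvalues $\gg1$. If $w$ lies in $\{D\le0\}$, then (\ref{circ}) gives $|\langle|D|^{1/2}\Pi w,\rho\rangle|\ll B\|w\|$. So the subspace $\{D\le0\}$ contributes $O(B^2)$ to $\langle Du,u\rangle$. Lemma~\ref{hardy} now gives
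$$\|D^{1/2}\rho_\E\|\ll\|u1_{\hh_\epsilon}\|+B.$$
Write $\|u1_{\hh_\epsilon}\|=\langle\Pi w,\rho\rangle$, where $w\ge0$ is supported in $\hh_\epsilon$ and $\|w\|\le1$. We will bound $\Pi w$ by a Poincar\'e series.

The function $\Pi w$ is supported in $\hh_{\epsilon'}$ for a fixed $\epsilon'>0$. Let $\omega\in\hh_{\epsilon'}$, and apply Theorem~\ref{vor} to $a_{-t}\omega$, where $e^t=2R_0/\epsilon'$. This gives a fat cylinder of $\omega$ with $v_C=(v_1,v_2)$, $|v_1|\le\epsilon'/2$ and $|v_2|\le e^tR_0$. Since $|v_C|\ge\epsilon'$, also $|v_2|\ge\epsilon'/2$. So there is a fixed compact $\Omega\subset P$ of positive measure such that every $\omega\in\hh_{\epsilon'}$ has a fat cylinder with $\pm v_C\in\Omega e_2$.

For compact $Q\subset G$, let $w_Q(\omega)=\sup_{g\in Q}(\Pi w)(g\omega)$. This is bounded by the convolution of $w$ with a fixed compactly supported kernel, so $\|w_Q\|\ll_Q1$. Take $Q=\Omega\{\bar h_b:|b|\le1\}$, and let $\psi_0$ be the function $w_Q$ on $\Sigma$. For $p\in\Omega$ we have
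$$\psi_0(y)\le w_{Q\Omega^{-1}}(py),\qquad\psi(y)\ge(\Pi w)(py).$$
The first inequality, with (\ref{palm}) and Lemma~\ref{sep}, gives $\|\psi_0\|\ll1$. Fix $\beta\in C_c^\infty(P)$ with $\beta\ge1_\Omega$. A fat cylinder contains the marked point with probability at least $\delta_0$, so the second inequality gives $\bar\Theta(\beta,\psi)\ge\delta_0\Pi w$. Since $\rho\ge0$, Lemma~\ref{upper} yields $\langle\Pi w,\rho\rangle\ll\|D\rho_\E\|+B$.\qed

\subsection{Proof of Theorem~\ref{main}} Suppose that $B\to\infty$ along a sequence of sets $A$. Let $M=\|D^{1/2}\rho_\E\|$. The constants lie in $\E$, so $M\ge\int\rho\,d\mu=B^2$, and hence $B/M\to0$. Since $D^{1/2}$ is compact on $\E$, we may pass to a subsequence along which $D\rho_\E/M$ converges in norm. Write the limit as $\sum_\nu w_\nu$, with $w_\nu\in\E$ and $Dw_\nu=\nu^2w_\nu$. By Lemma~\ref{reverse} the limit is not zero. We now show that every $w_\nu$ vanishes.

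Let $u$ be a smooth vector that is a bounded function, and put $Q(s)=\langle T_su,\rho\rangle/M$. Since $\rho\ge0$ and $\int\rho\,d\mu\le M$,
\begin{equation}\label{decay}
|Q(s)|\le e^s\|u\|_\infty.
\end{equation}
Apply (\ref{second}) to $T_su$, with $t=1$. For every $s$ we get
\begin{equation}\label{limit}
Q(s+1)+Q(s-1)-2Q(s)\longrightarrow\sum_\nu b_\nu e^{\nu s},\qquad b_\nu=\frac{2\cosh\nu-2}{\nu^2}\langle u^\circ,w_\nu\rangle.
\end{equation}
Here $\sum|b_\nu|<\infty$ by Cauchy--Schwarz.

By (\ref{decay}) the limit in (\ref{limit}) is $O(e^s)$. Its integral against $e^{-\zeta s}$ over $s<0$ is therefore holomorphic for $\operatorname{Re}\zeta<1$. For $\operatorname{Re}\zeta<0$ this integral equals $\sum b_\nu/(\nu-\zeta)$, which is meromorphic away from $\zeta=0$. So $b_\nu=0$ for all $\nu<1$. Bounded smooth $K$-invariant vectors are dense among the $K$-invariant vectors, and for them $\langle u^\circ,w_\nu\rangle=\langle u,w_\nu\rangle$. Hence $w_\nu=0$ for all $\nu<1$.

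It remains to treat the constant $w_1\ge0$. Every function satisfying a bound of the form (\ref{decay}) obeys
$$Q(0)=\sum_{n\ge1}n\big(Q(-n+1)+Q(-n-1)-2Q(-n)\big).$$
Apply this to $Q$ and to $e^s$. By (\ref{limit}) and dominated convergence, $\langle u,\rho\rangle/M\to w_1\int u\,d\mu$.

Now take $\psi_0=1$ and $u=\bar\Theta(\beta,\psi)$, where $\beta\ge0$ is smooth, has integral $1$, and has compact support in $|t|\le\eta\le1$. This $u$ is bounded by Lemma~\ref{sep}. By (\ref{palm}), its mean is a positive number independent of $\eta$. Dividing the inequality of Lemma~\ref{upper} by $M$ and passing to the limit gives $w_1\ll\eta^2$. As $\eta$ is arbitrary, $w_1=0$. This contradiction shows that $B$ is bounded.\qed

\subsection{Consequences}\mbox{}

\medskip\noindent\textbf{Proof of Corollary~\ref{zeroone}:} If $m(A)<\infty$, use the Siegel--Veech formula. Otherwise apply Theorem~\ref{main} to the sets $\{v\in A:|v|>n\}$, $n\ge1$.\qed

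\medskip\noindent\textbf{Proof of Theorem~\ref{fuchsian}:} Replace both $\hh$ and $\hh'$ by $G/\Gamma$, and put $\Lambda(g\Gamma)=g\Gamma v$. A vector with discrete orbit is fixed by a non-trivial unipotent element of $\Gamma$, so the separation in Lemma~\ref{sep} holds by Shimizu's lemma. The space $\E$ is finite dimensional \cite{Iwaniec}, so Lemma~\ref{reverse} is trivial. The rest of the proof is unchanged.\qed

\medskip\noindent\textbf{Proof of Theorem~\ref{horo}:} For an interval $J$, the set
$$A=\{(-ty,y):t\in J,\ 0<y\le1/\Psi(t)\}$$
has area $\frac12\int_J\Psi^{-2}$. If $V_{sc}(\omega)$ meets $A$, then $\lambda(h_t\omega)\ge\Psi(t)$ for some $t\in J$. Theorem~\ref{main} with $J=[0,T]$ and $\Psi=\sqrt T/R$ gives the lower tail bound. With $J=[n,\infty)$, $n\geq1$, it gives the divergence case.

The Siegel--Veech formula gives $\mu(\lambda\ge r)\ll r^{-2}$, and $\lambda(h_t\omega)$ changes by a factor of at most $2$ in unit time. Summing over integer times gives the upper tail bound and the convergence case. The limit follows from the Borel--Cantelli lemma with $T=2^n$ and $R=n$, since $\lambda_T$ is monotone in $T$.\qed

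\subsection{Sharpness}\label{sharp} Let $\mu$ be carried by a closed orbit $G\omega_0$, with $\omega_0$ horizontally periodic. The horizontal saddle connections of $\omega_0$ have length at most some $c_1$. The others cross a horizontal cylinder, so their vertical components have size at least some $c_2>0$. Hence the surfaces in $Ka_th_z\omega_0$ with $e^t\ge T$ have no holonomy vector in the annulus $c_1/T<|v|<c_2T$. They fill a cusp neighborhood of measure $\gg T^{-2}$. So the order $1/m(A)$ is attained.

For a Masur--Veech measure, our proof gives the bound for the smaller set of vectors $\pm v_C$, and for that set it is again sharp. By the Siegel--Veech formula and Lemma~\ref{sep}, with probability $\gg T^{-2}$ there is a fat cylinder $C$ of area greater than $1-\delta_0$ with $|v_C|\le1/T$. Every other fat cylinder $C'$ then meets $C$, so $|v_{C'}|\ge c_0T$.

\section{Further questions}\label{questions}

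\subsection{Uniform constants} The dependence on $\mu$ enters through Theorem~\ref{ag} and the final compactness argument. Can the constant in Theorem~\ref{main} be taken to depend only on the genus?

\subsection{Masur--Veech measures} The second example in subsection~\ref{sharp} removes only the vectors $v_C$ from a large annulus. For the full set $V_{sc}(\omega)$ and a Masur--Veech measure, does a higher power of $1/m(A)$ hold, and is it determined by the dimension of the stratum?

\end{document}
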